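\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Diamonds, Cubes, and the Discrete Fundamental Group of the Boolean Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barcelo and Smith determined when two primitive $6$-cycles of the
permutahedron are homotopic in the discrete sense. We give a short proof of
their theorem. Each edge of the permutahedron determines a diamond in the
Boolean lattice, and the set of diamonds that a loop meets an odd number of
times is a homotopy invariant. For a primitive $6$-cycle this set consists of
the six faces of a cube, and the cube determines the class of the cycle. A
separate short induction shows that the abelianized discrete fundamental group
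is free abelian of rank $2^{n-3}(n^2-5n+8)-1$, the first Betti number of the
complement of the $3$-equal arrangement.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In this paper we show that a parity count classifies the hexagons of the
permutahedron up to discrete homotopy. The classification is the main theorem
of Barcelo and Smith \cite{BS}, who obtained it from a case analysis of
cancellation in words.

The problem comes from subspace arrangements. Let $M_{n,3}$ be the set of
points of $\mathbb{R}^n$ with no three coordinates equal. Bj\"orner and Welker
\cite{BW} computed its cohomology, and their formulae give
$$\operatorname{rank} H^1(M_{n,3})=2^{n-3}(n^2-5n+8)-1.$$
Babson and, independently, Bj\"orner (see \cite{BL}) identified
$\pi_1(M_{n,3})$ with $A_1^{n-3}(\Delta(B_n))$, the discrete fundamental group
of the order complex of the Boolean lattice. This group is computed on
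$\Gamma(B_n)$, the $1$-skeleton of the permutahedron, and Barcelo and Smith
used their classification of its $6$-cycles to recover the rank above.

The same group is known as the pure twin group, or planar pure braid group. It
is a subgroup of a right-angled Coxeter group \cite{Kh,BSW1}, so the
classification may be read as a conjugacy problem there. The rank can also be
obtained from discrete Morse theory \cite{SW}, from a comparison with skeleta
of the hypercube \cite{BKK}, or from Mostovoy's minimal presentation \cite{Mo},
which is built with a spanning tree and a rewriting algorithm.

Our proof of the classification joins two existing ideas. Barcelo, Severs and
White \cite{BSW2} classified the pentagons of the associahedron by summing edge
labels that agree on opposite sides of each $4$-cycle. Theirs is the closest
earlier argument, and we follow its plan, modulo $2$. The labels we use are the
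\emph{crossing types} of \cite{Mo}, whose signed counts are Baryshnikov's
classes in $H^1(M_{n,3})$ \cite{Ba}. Guba and Sapir \cite{GS} use labels of the
same kind to abelianize diagram groups, a family that includes the pure twin
groups, as Genevois and Farley observed (see \cite{Fa}). To our knowledge these
ideas have not been applied to the theorem of Barcelo and Smith. They remove
the need for any result on words, in a Coxeter group or elsewhere.

Section \ref{S:Homotopy} recalls the definitions, and Section \ref{S:Boolean}
attaches a diamond of $B_n$ to each edge of $\Gamma(B_n)$ and a cube to each
primitive $6$-cycle. The main theorem is proved in Section \ref{S:Classes},
directly from the definition of homotopy. Informally, it says that the cycles
equivalent to a $6$-cycle $C$ associated with $s_i$ and $s_{i+1}$ are its
translates
$$C\tau_1\cdots\tau_k$$
by simple transpositions $\tau_j$ disjoint from $s_i$ and $s_{i+1}$.

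In Section \ref{S:Rank} we compute the abelianization. The idea of inducting on
the letter $n$ is taken from \cite{BS}, and it also produces the generators of
\cite{BSV}. What we add is a change of generators that splits the relations
into two independent families. Generation, independence and the absence of
torsion then follow together.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discrete Homotopy for Graphs}
\label{S:Homotopy}

We collect the notions that we need from \cite{BKLW} and \cite{BS}. Let
$\Gamma$ be a connected simple graph with base vertex $\sigma_0$. A \emph{walk}
is a finite sequence of vertices in which consecutive terms are equal or
adjacent; a step between equal vertices traverses no edge. A \emph{loop} is a
walk from $\sigma_0$ to $\sigma_0$.

\begin{definition}
\emph{$G$-homotopy} is the equivalence relation on loops generated by two
moves:
\begin{enumerate}
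\item[(M1)] repeat a vertex;
\item[(M2)] replace a loop $(x_0,\dots,x_m)$ by a loop $(y_0,\dots,y_m)$ in
which each $y_j$ is equal or adjacent to $x_j$.
\end{enumerate}
The classes form a group $A_1^G(\Gamma)$ under concatenation.
\end{definition}

Move (M2) is the passage from one row of a homotopy grid to the next. For
cycles $C_1$ and $C_2$, we write $C_1\simeq_G C_2$ if $P_1C_1P_1^{-1}$ and
$P_2C_2P_2^{-1}$ are $G$-homotopic for some walks $P_1$, $P_2$ from $\sigma_0$
to the cycles and some directions around them. The role of the directions is
settled at the end of Section \ref{S:Rank}.

For the rank, but not for the main theorem, we use the following standard
result.

\begin{theorem}[\cite{BKLW}]
\label{T:Complex}
Let $X$ be the cell complex obtained by attaching a $2$-cell along each
$3$-cycle and each $4$-cycle of $\Gamma$. Sending a loop to its class in
$\pi_1(X,\sigma_0)$ gives an isomorphism $A_1^G(\Gamma)\cong\pi_1(X,\sigma_0)$.
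In particular, $A_1^G(\Gamma)^{ab}\cong H_1(X)$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Boolean Lattice}
\label{S:Boolean}

Let $B_n$ be the lattice of subsets of $\{1,\dots,n\}$. A maximal chain adds
the letters $1,\dots,n$ one at a time, so it is a permutation in $S_n$, which
we write as a word. These words are the vertices of $\Gamma(B_n)$. The edges
join $\sigma$ to $\sigma s_i$, the word obtained by exchanging the letters in
positions $i$ and $i+1$. For $n\geq3$ we have
$A_1^{n-3}(\Delta(B_n))\cong A_1^G(\Gamma(B_n))$ \cite{BKLW}, and we work with
the graph throughout. Below, $u$, $v$ and $w$ denote possibly empty words.

The \emph{primitive $6$-cycles} classified in \cite{BS} are those whose edges
spell $(s_is_{i+1})^3$ for some $i$; such a cycle is \emph{associated with}
$s_i$ and $s_{i+1}$. Its vertices are the words $uxv$, where $u$ and $v$ are
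fixed, $u$ has length $i-1$, and $x$ runs over the six orderings of a set $T$
of three letters.

\begin{definition}
Let $A$ be the set of letters of $u$.
\begin{enumerate}
\item The \emph{diamond} of the edge joining $u\,ab\,v$ and $u\,ba\,v$ is the
interval $[A,\,A\cup\{a,b\}]$ of $B_n$.
\item The \emph{cube} of the primitive $6$-cycle with vertices $uxv$ is the
interval $[A,\,A\cup T]$ of $B_n$.
\end{enumerate}
\end{definition}

\begin{proposition}
\label{P:Squares}
The graph $\Gamma(B_n)$ has no $3$-cycles, and each $4$-cycle has the form
\begin{equation}
\label{E:Square}
u\,ab\,w\,cd\,v,\qquad u\,ba\,w\,cd\,v,\qquad
u\,ba\,w\,dc\,v,\qquad u\,ab\,w\,dc\,v.
\end{equation}
In particular, opposite edges of a $4$-cycle have the same diamond.
\end{proposition}

\begin{proof}
An edge reverses the order of exactly one pair of letters, and a cycle reverses
each pair an even number of times. Hence there are no $3$-cycles. Consecutive
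edges of a cycle reverse different pairs, so a $4$-cycle reverses pairs
$p,q,p,q$ with $p\neq q$. Its first and last edges show that both pairs occupy
adjacent positions in the starting word. If $p=\{a,b\}$ and $q=\{b,c\}$ shared
a letter, the first step would put $a$ between $b$ and $c$, making the second
step impossible. So $p$ and $q$ are disjoint.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivalence Classes}
\label{S:Classes}

For a walk $W$ in $\Gamma(B_n)$, let $D(W)$ be the formal sum, modulo $2$, of
the diamonds of the edges that it traverses. Equivalently, $D(W)$ is the set of
diamonds met an odd number of times.

\begin{proposition}
\label{P:Invariant}
$G$-homotopic loops have the same value of $D$.
\end{proposition}

\begin{proof}
As there are no $3$-cycles, a closed walk of four steps either traverses each
edge an even number of times or is a $4$-cycle. In both cases $D$ vanishes on
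it, in the second by Proposition \ref{P:Squares}.

Move (M1) does not affect $D$. For (M2), add the values of $D$ on the closed
walks $(x_{j-1},x_j,y_j,y_{j-1},x_{j-1})$, $1\leq j\leq m$. The step between
$x_j$ and $y_j$ occurs twice if $0<j<m$, and traverses no edge if $j=0$ or $m$.
What remains is $D(x_0,\dots,x_m)+D(y_0,\dots,y_m)=0$.
\end{proof}

We can now prove the main theorem. The equivalence of (1) and (3) is
\cite[Theorem 5.2]{BS}, and the last assertion is \cite[Proposition 5.1]{BS}.

\begin{theorem}
\label{T:Main}
Let $C_1$ and $C_2$ be distinct primitive $6$-cycles of $\Gamma(B_n)$, where
$C_1$ is associated with $s_i$ and $s_{i+1}$ and has consecutive vertices
$\sigma_1,\dots,\sigma_6$. The following are equivalent.
\begin{enumerate}
\item $C_1\simeq_G C_2$.
\item $C_1$ and $C_2$ have the same cube.
\item There are simple transpositions $\tau_1,\dots,\tau_k$, $k\geq1$, disjoint
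from $s_i$ and $s_{i+1}$, such that $C_2$ has consecutive vertices
$\gamma_j=\sigma_j\tau_1\cdots\tau_k$, $1\leq j\leq 6$.
\end{enumerate}
When they hold, $C_2$ is also associated with $s_i$ and $s_{i+1}$.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. In a loop $PCP^{-1}$ the edges of $P$ are counted twice,
so Proposition \ref{P:Invariant} gives $D(C_1)=D(C_2)$. Consider a primitive
$6$-cycle $C$ with cube $[A,A\cup T]$. For each $c\in T$, it exchanges the
other two letters of $T$ once to the left of $c$ and once to the right. Its
diamonds are therefore
$$[A,\ A\cup(T\setminus\{c\})]\quad\text{and}\quad[A\cup\{c\},\ A\cup T],
\qquad c\in T.$$
These are the six faces of the cube, each met once. Thus the cube is the union
of the members of $D(C)$, and (2) follows.

$(2)\Rightarrow(3)$. The two cycles have vertices $uxv$ and $u'xv'$, where $u'$
is a rearrangement of $u$ and $v'$ is one of $v$. In particular $u'$ has length
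$i-1$, which gives the last assertion. Take for $\tau_1,\dots,\tau_k$ a
sequence of adjacent exchanges inside $u$ and inside $v$ that turns them into
$u'$ and $v'$. None of these moves position $i$, $i+1$ or $i+2$, and $k\geq1$
because $C_1\neq C_2$.

$(3)\Rightarrow(1)$. Let $P$ be a walk from $\sigma_0$ to $\sigma_1$. Since
$\tau_1$ commutes with $s_i$ and $s_{i+1}$, both rows of
$$
\begin{array}{ccccccc}
P&\sigma_1&\sigma_2&\cdots&\sigma_6&\sigma_1&P^{-1}\\
P&\sigma_1\tau_1&\sigma_2\tau_1&\cdots&\sigma_6\tau_1&\sigma_1\tau_1&P^{-1}
\end{array}
$$
are loops, and they differ by (M2). The first is $PC_1P^{-1}$ up to (M1). The
second is $P'(C_1\tau_1)P'^{-1}$, where $P'$ is $P$ extended to
$\sigma_1\tau_1$. Repeating this with $\tau_2,\dots,\tau_k$, we reach $C_2$.
\end{proof}

In \cite{BS} the $\tau_j$ are read along a shortest path from $C_1$ to $C_2$,
and any such path will do. Indeed, a shortest path between two words reverses
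exactly the pairs of letters that they order differently, once each. For $uxv$
and $u'x'v'$ as above, the number of these pairs is least precisely when
$x=x'$, and then each of them lies inside $u$ or inside $v$. So the path is one
of the sequences allowed in the proof of $(2)\Rightarrow(3)$.

\begin{corollary}
The primitive $6$-cycles of $\Gamma(B_n)$ form $2^{n-3}\binom n3$ equivalence
classes. Of these, $2^{n-3}\binom{n-1}{2}$ consist of cycles that move the
letter $n$, the \emph{vertical} cycles of \cite{BS}.
\end{corollary}

\begin{proof}
A cube is given by a set $T$ of three letters and a subset $A$ of the other
$n-3$. Its cycles move $n$ exactly when $n\in T$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Rank of the Abelianization}
\label{S:Rank}

The classes just found satisfy linear relations, so counting them does not give
the rank. We compute instead with edges, and do not use Theorem \ref{T:Main}.

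Let $X_n$ be the complex of Theorem \ref{T:Complex} for $\Gamma(B_n)$. Orient
each edge from $u\,ab\,v$ to $u\,ba\,v$, where $a<b$. In the $4$-cycle
\eqref{E:Square}, written with $a<b$ and $c<d$, let $e,e'$ be the edges that
exchange $a$ and $b$, and let $f,f'$ be those that exchange $c$ and $d$, with
$e$ and $f$ starting at the first vertex. Let $E_n$ be the abelian group
generated by the edges, subject to one relation
\begin{equation}
\label{E:Relation}
e-e'=f-f'
\end{equation}
for each $4$-cycle. This is the group of cellular $1$-chains of $X_n$ modulo
boundaries. Hence $H_1(X_n)$ is the kernel of the boundary map
$\partial:E_n\to\mathbb{Z}^{S_n}$.

\begin{proposition}
\label{P:Split}
For $n\geq2$ we have $H_1(X_n)\cong H_1(X_{n-1})\oplus F$, where $F$ is free
abelian on the diamonds of $B_{n-1}$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Contracting the vertical edges.} Call an edge \emph{vertical}
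if it moves the letter $n$. The vertical edges form disjoint paths, one for
each word of $S_{n-1}$, obtained by sliding $n$ through that word. Shrinking
each path to a point preserves the homotopy type of $X_n$ and leaves a complex
with vertex set $S_{n-1}$. So $H_1(X_n)$ is isomorphic to the kernel of
$\partial:E\to\mathbb{Z}^{S_{n-1}}$, where $E$ is $E_n$ with the vertical edges
set equal to zero. Each remaining edge comes from a unique edge $e$ of
$\Gamma(B_{n-1})$ by inserting $n$ somewhere to the left or to the right of the
exchanged pair, and its boundary is now $\partial e$.

\smallskip
\textbf{Step 2. The $4$-cycles that move $n$.} Such a cycle has two vertical
edges, and \eqref{E:Relation} identifies the other two. These relations say
exactly that the inserted letter $n$ may be moved by one place, as long as it
stays on the same side of the exchanged pair. They leave two generators for
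each edge $e$ of $\Gamma(B_{n-1})$: one, $e_L$, with $n$ on the left, and one,
$e_R$, with $n$ on the right.

\smallskip
\textbf{Step 3. The other $4$-cycles.} These come from the $4$-cycles
\eqref{E:Square} of $\Gamma(B_{n-1})$ by inserting $n$ into $u$, $w$ or $v$.
Their relations are, respectively,
\begin{align*}
e_L-e'_L&=f_L-f'_L,\\
e_R-e'_R&=f_L-f'_L,\\
e_R-e'_R&=f_R-f'_R.
\end{align*}
Replace each generator $e_L$ by $h_e=e_L-e_R$. Subtracting consecutive lines
and keeping the last gives the equivalent relations
$$h_e=h_{e'},\qquad h_f=h_{f'},\qquad e_R-e'_R=f_R-f'_R.$$
No relation mixes the two kinds of generators, and those among the $e_R$ are
the defining relations of $E_{n-1}$. Thus $E\cong E_{n-1}\oplus F$, where $F$
is generated by the $h_e$. Since $\partial e_R=\partial e$ and
$\partial h_e=0$, the kernel of $\partial$ is $H_1(X_{n-1})\oplus F$.

Finally, $F$ is free abelian on the classes of edges of $\Gamma(B_{n-1})$
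obtained by identifying opposite sides of $4$-cycles. Edges in one class have
the same diamond, by Proposition \ref{P:Squares}. Conversely, two edges with
the same diamond differ by adjacent exchanges inside $u$ and inside $v$, and
each such exchange carries an edge to the opposite side of a $4$-cycle. So the
classes correspond to the diamonds of $B_{n-1}$.
\end{proof}

\begin{theorem}
\label{T:Rank}
For every $n\geq1$, the group $A_1^G(\Gamma(B_n))^{ab}$ is free abelian of rank
$$r_n=2^{n-3}(n^2-5n+8)-1.$$
\end{theorem}

\begin{proof}
The complex $X_1$ is a point, and $r_1=0$. For $n\geq2$,
$$r_n-r_{n-1}=2^{n-4}(n^2-3n+2)=2^{n-3}\binom{n-1}{2},$$
which is the number of diamonds $[A,A\cup\{a,b\}]$ of $B_{n-1}$. The result
follows by induction from Proposition \ref{P:Split} and Theorem
\ref{T:Complex}.
\end{proof}

The proof also provides a basis. If $e$ joins $u\,ab\,v$ to $u\,ba\,v$, then
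$\pm h_e$ is the class of the primitive $6$-cycle $uxv$ with $T=\{a,b,n\}$,
whose other four edges are vertical. The summand $H_1(X_{n-1})$ is embedded by
appending $n$ to each word, which changes no cube. By induction, we obtain a
basis by taking one primitive $6$-cycle for each cube $[A,A\cup T]$ with
$\max(A\cup T)\in T$.

We can also account for directions. The invariant $D$ is a homomorphism to an
abelian group, and it is nonzero on each primitive $6$-cycle. The class of such
a cycle in the torsion-free group $A_1^G(\Gamma(B_n))^{ab}$ therefore differs
from its negative. Hence, in Theorem \ref{T:Main}, the directed cycle
$\sigma_1,\dots,\sigma_6$ is equivalent to $\gamma_1,\dots,\gamma_6$ and not to
its reverse.

\medskip
\textbf{Conclusion}. Both theorems rest on the description of the $4$-cycles in
Proposition \ref{P:Squares}. Counting diamonds modulo $2$ classifies the
primitive $6$-cycles, and counting the diamonds of $B_{n-1}$ gives the growth
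of the rank. Through the isomorphism of Babson and Bj\"orner, Theorem
\ref{T:Rank} again yields the first Betti number of $M_{n,3}$.

\end{document}
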